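# A short proof of global well-posedness for the Klein–Gordon–Schrödinger system with rough data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pecher's global existence theorem for the three-dimensional Klein–Gordon–Schrödinger system below the energy space, including Bourgain-space regularity, uniqueness and nonlinear smoothing. Both nonlinearities contain a factor $\psi$. We put this factor in the conserved norm $L^2$ and the other factor in $L^4$. The a priori estimate is then linear, and global existence is immediate. Regularity follows afterwards from Cauchy–Schwarz and one elementary integral. Only classical linear estimates are quoted.

## 1. Introduction

Consider, for $\psi$ complex-valued and $\phi$ real-valued on $[0,T]\times\mathbb R^3$,

$$
i\psi_t+\Delta\psi=-\phi\psi,\qquad \phi_{tt}-\Delta\phi+\phi=|\psi|^2,\qquad (\psi,\phi,\phi_t)|_{t=0}=(\psi_0,\phi_0,\phi_1).\tag{1}
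$$

All right-hand sides in this paper lie locally in $L^1_tH^{-2}_x$, and equations are understood in their Duhamel form.

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $D=-i\nabla$. For a real symbol $h$, the Bourgain space $X_h^{r,b}$ has the norm

$$
\|u\|_{X_h^{r,b}}=\big\|\langle\xi\rangle^r\langle\tau+h(\xi)\rangle^b\,\widehat u(\tau,\xi)\big\|_{L^2}=\|e^{ith(D)}u\|_{H^b_tH^r_x}.
$$

We write $X^{r,b}$ when $h=|\xi|^2$ and $X^{r,b}_\pm$ when $h=\pm\langle\xi\rangle$, and we set $\widetilde X^{r,b}=X_+^{r,b}+X_-^{r,b}$. The suffix $[0,T]$ denotes the space of restrictions to that time interval.

**Theorem.** *Let $\frac12<m\le1$ and $0\le s<m+1$. Let $(\psi_0,\phi_0,\phi_1)\in H^s\times H^m\times H^{m-1}$ with $\phi_0,\phi_1$ real, and let $T>0$.*

*(i) Problem (1) has exactly one solution with*
$$(\psi,\phi,\phi_t)\in C([0,T];H^s\times H^m\times H^{m-1}).$$

*(ii) For all $b>\frac12$ close enough to $\frac12$, depending only on $s$ and $m$,*
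$$(\psi,\phi,\phi_t)\in X^{s,b}[0,T]\times\widetilde X^{m,b}[0,T]\times\widetilde X^{m-1,b}[0,T],$$
*and the solution is unique in this class.*

*(iii) If $s+m>\frac32$, the difference between $(\psi,\phi,\phi_t)$ and the free solution with the same data belongs to $C([0,T];H^1\times H^1\times L^2)$.*

Pecher's main theorem [P1, Theorem 6.1] consists of (i) and (ii) in the range $\frac7{10}<s,m\le1$, $s+m>\frac32$, with uniqueness asserted only in the class (ii). Part (iii) is the remark that follows his theorem.

### Previous results

- Pecher [P1] used Bourgain's high–low decomposition, energy increments, a bilinear Strichartz estimate, and two bilinear estimates of Ginibre, Tsutsumi and Velo [GTV]. Tzirakis [Tz] treated $s=m>\frac7{10}$ by the $I$-method.

- The simplest earlier globalization argument I know is that of Colliander, Holmer and Tzirakis [CHT], for data in $L^2\times L^2\times H^{-1}$. It uses the mass instead of the energy. Its time step shrinks as the field grows, so one estimates the increment of the field in each step and counts the steps needed for its norm to double. The solutions are obtained in Strichartz spaces. Unequal regularities and statements (ii) and (iii) need further work.

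- Pecher [P3] extended this to $s\ge0$, $s-\frac12<m\le s+1$, the best large-data range I know of. Uniqueness there is unconditional when $s,m\ge0$ [P2]. The Bourgain-space theory in these papers, which is used for the case $m<s$, rests on the convolution estimates of Bejenaru and Herr [BH].

- Compaan [Co] proved stronger smoothing estimates than (iii), using dyadic and angular decompositions.

### What is new

The contribution is the proof, which makes two simplifications.

1. **One inequality replaces the globalization scheme.** Inequality (4) below gives local existence and uniqueness. Together with conservation of mass, it also bounds the whole solution on time intervals whose length depends only on $\|\psi_0\|_{L^2}$. There is no splitting of the data, no energy, and no counting of steps.

2. **No local theory in Bourgain spaces is needed.** We read off the regularity of the global solution directly on $[0,T]$. For $\phi$, Hölder's inequality suffices. For $\psi$, we use one product estimate, proved in full without dyadic decomposition or interpolation.

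The proof also covers $m+\frac12\le s<m+1$, which lies outside the range stated in [P3].

The idea of relying on mass conservation is taken from [CHT]. Conserved charge was used in a similar spirit for one-dimensional Dirac systems by Chadam [Ch]. The product estimate, Lemma 3, is a special case of Compaan's estimate [Co] and is related to [P1, Lemma 1.5]. We prove it by the Cauchy–Schwarz method of Kenig, Ponce and Vega [KPV].

### The linear facts used

Let $I=[t_0,t_1]$, and write $L^qL^p=L^q(I;L^p(\mathbb R^3))$. We use two non-endpoint Strichartz estimates, whose constants do not depend on $I$.

If $iu_t+\Delta u=f$, $\ 2\le p<6$ and $\frac2q+\frac3p=\frac32$, then [Ca, Theorem 2.3.3]

$$
\|u\|_{C(I;L^2)}+\|u\|_{L^{8/3}L^4}\lesssim\|u(t_0)\|_{L^2}+\|f\|_{L^{q'}L^{p'}}.\tag{2}
$$

If $v_{tt}-\Delta v+v=g$, then the original estimate of Strichartz [St] and its dual give

$$
\|(v,v_t)\|_{C(I;H^{1/2}\times H^{-1/2})}+\|v\|_{L^4L^4}\lesssim\|(v,v_t)(t_0)\|_{H^{1/2}\times H^{-1/2}}+\|g\|_{L^{4/3}L^{4/3}}.\tag{3}
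$$

We also use three standard properties of Bourgain spaces, for $\frac12<b\le\frac34$ and any $T>0$.

- **(X1)** $X_h^{r,b}[0,T]$ embeds in $C([0,T];H^r)$ and contains $e^{-ith(D)}f$ for every $f\in H^r$.
- **(X2)** If $F\in X_h^{r,b-1}$, then $\int_0^te^{-i(t-t')h(D)}F(t')\,dt'\in X_h^{r,b}[0,T]$.
- **(X3)** $L^{4/3}(\mathbb R;H^r)\subset X_h^{r,b-1}$.

After applying $e^{ith(D)}$, these are facts about Hilbert-space-valued functions of $t$ alone. Property (X1) comes from $H^b(\mathbb R)\subset C(\mathbb R)$. Property (X2) says that a primitive of an element of $H^{b-1}(\mathbb R)$ is locally in $H^b$; see [GTV, Lemma 2.1]. Property (X3) follows by duality from $H^{1/4}(\mathbb R)\subset L^4(\mathbb R)$.

## 2. Global existence

Let $\mathcal H=L^2\times H^{1/2}\times H^{-1/2}$, with the last two components real. For $U=(\psi,\phi)$ write $U[t]=(\psi,\phi,\phi_t)(t)$. Let $S(I)$ be the Banach space of pairs $U\in L^{8/3}L^4$ with $U[\cdot]\in C(I;\mathcal H)$, normed by

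$$
\|U\|_{S(I)}=\sup_{t\in I}\|U[t]\|_{\mathcal H}+\|U\|_{L^{8/3}L^4}.
$$

For $U=(\psi,\phi)$ and $V=(\chi,n)$ define

$$
LU=(i\psi_t+\Delta\psi,\ \phi_{tt}-\Delta\phi+\phi),\qquad Q(U,V)=\big(-\psi n,\ \operatorname{Re}(\overline\psi\chi)\big).
$$

Then (1) reads $LU=Q(U,U)$. The map $Q$ is real-bilinear, and pointwise

$$|Q(U,V)|\le|\psi|\,|V|.$$

**Lemma 1.** *Let $I=[t_0,t_1]$ with $|I|\le1$, and let $U=(\psi,\phi)$ and $V$ belong to $S(I)$. If $LW=Q(U,V)$ and $W[t_0]\in\mathcal H$, then $W\in S(I)$ and, with an absolute constant $C$,*

$$
\|W\|_{S(I)}\le C\|W[t_0]\|_{\mathcal H}+C|I|^{1/4}\,\|\psi\|_{L^\infty L^2}\,\|V\|_{S(I)}.\tag{4}
$$

*Proof.* Apply (2) with $(q,p)=(\frac83,4)$, and apply (3). Since $|I|\le1$, we obtain
$$\|W\|_{S(I)}\lesssim\|W[t_0]\|_{\mathcal H}+\|Q(U,V)\|_{L^{8/5}L^{4/3}}.$$
By Hölder's inequality, with $\frac34=\frac12+\frac14$ in space and $\frac58=\frac14+\frac38$ in time, the last norm is at most $|I|^{1/4}\|\psi\|_{L^\infty L^2}\|V\|_{L^{8/3}L^4}$. ∎

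**Proposition 2.** *For all data in $\mathcal H$ and all $T>0$, problem (1) has a unique solution in $S([0,T])$. It satisfies*

$$
\phi\psi,\ |\psi|^2\in L^{4/3}([0,T];L^2).\tag{5}
$$

*Proof.* **Local existence and uniqueness.** Take data at time $t_0$ of norm at most $A$. Let $\Phi(U)$ be the solution $W$ of $LW=Q(U,U)$ with these data. Since
$$Q(U,U)-Q(V,V)=Q(U-V,U)+Q(V,U-V),$$
inequality (4) gives, in the norm of $S(I)$,

$$
\|\Phi(U)\|\le CA+C|I|^{1/4}\|U\|^2,\qquad
\|\Phi(U)-\Phi(V)\|\le C|I|^{1/4}(\|U\|+\|V\|)\|U-V\|.
$$

So $\Phi$ is a contraction on the closed ball of radius $2CA$ if $|I|\le1$ and $8C^2A|I|^{1/4}\le1$. The second inequality, applied on successive short intervals, gives uniqueness in $S([0,T])$.

We obtain a maximal solution $U$ on $[0,T^*)$, which belongs to $S([0,T])$ for each $T<T^*$. If $T^*<\infty$, then $\|U[t]\|_{\mathcal H}$ is unbounded as $t\uparrow T^*$.

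**Conservation of mass.** For $T<T^*$, property (5) holds because $U\in L^{8/3}L^4$. Hence $e^{-it\Delta}\psi$ is absolutely continuous in $L^2$, with derivative $ie^{-it\Delta}(\phi\psi)$. Since $\phi$ is real,
$$\frac d{dt}\|\psi\|_{L^2}^2=2\operatorname{Re}\int i\phi|\psi|^2\,dx=0\quad\text{for almost every }t.$$

**No blow-up.** Choose $\delta\in(0,1]$ with $C\delta^{1/4}\|\psi_0\|_{L^2}\le\frac12$. Let $I=[t_0,t_1]\subset[0,T^*)$ have length at most $\delta$. Inequality (4) with $W=V=U$ gives
$$\|U\|_{S(I)}\le C\|U[t_0]\|_{\mathcal H}+\tfrac12\|U\|_{S(I)},$$
and therefore

$$
\|U\|_{S(I)}\le2C\|U[t_0]\|_{\mathcal H}.\tag{6}
$$

If $T^*$ were finite, taking $t_0=\max(0,T^*-\delta)$ would bound $\|U[t]\|_{\mathcal H}$ up to $T^*$. Hence $T^*=\infty$. ∎

## 3. A product estimate

**Lemma 3.** *Let $\frac12<m\le1$ and $b>\frac12$, and suppose that $a:=m+\frac12-2b>0$. Then for $0\le r<\frac32$,*

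$$
\|vu\|_{X^{r+a,b-1}}\lesssim\|v\|_{X_\pm^{m,b}}\|u\|_{X^{r,b}}.
$$

*Proof.* Put $\beta=2-2b$. Then
$$0<\beta<1<2b,\qquad 2m+2\beta=3+2a.$$
Apply Cauchy–Schwarz to the convolution $\widehat v*\widehat u$, and then Fubini's theorem. This reduces the lemma to a bound, uniform in $(\tau,\xi)$, for

$$
\frac{\langle\xi\rangle^{2r+2a}}{\langle\sigma\rangle^{\beta}}\iint\frac{d\lambda\,d\eta}{\langle\eta\rangle^{2m}\langle\xi-\eta\rangle^{2r}\,\langle\lambda\pm\langle\eta\rangle\rangle^{2b}\,\langle\tau-\lambda+|\xi-\eta|^2\rangle^{2b}},
\qquad \sigma=\tau+|\xi|^2.
$$

Set
$$\Omega=|\xi|^2-|\xi-\eta|^2\mp\langle\eta\rangle=2\xi\cdot\eta-|\eta|^2\mp\langle\eta\rangle.$$
The arguments of the last two brackets in the denominator add up to $\sigma-\Omega$, so one of them has modulus at least $|\sigma-\Omega|/2$. As $2b>1$, integrating these two factors in $\lambda$ gives at most a constant times $\langle\sigma-\Omega\rangle^{-2b}\le\langle\sigma-\Omega\rangle^{-\beta}$. Moreover $\langle\sigma\rangle\langle\sigma-\Omega\rangle\gtrsim\langle\Omega\rangle$. It therefore suffices to prove

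$$
\int_{\mathbb R^3}\frac{d\eta}{\langle\eta\rangle^{2m}\langle\xi-\eta\rangle^{2r}\langle\Omega\rangle^{\beta}}\lesssim\langle\xi\rangle^{-2r-2a}.\tag{7}
$$

Write $R=|\xi|$ and $\rho=|\xi-\eta|$. If $R\le10$, then $\langle\Omega\rangle\gtrsim\langle\eta\rangle^2$. The integrand is then $O(\langle\eta\rangle^{-3-2a})$, and (7) follows. For $R>10$ we split the integral in two.

**The region $\rho\notin[R/2,2R]$.** Here $|R-\rho|\ge\frac13(R+\rho)$. Hence $\frac13(R+\rho)\le|\eta|\le R+\rho$, and
$$|\Omega|\ge\tfrac13(R+\rho)^2-(R+\rho)-1\ge\tfrac15(R+\rho)^2.$$
In polar coordinates centred at $\xi$, the contribution to (7) is at most a constant times

$$
\int_0^\infty\frac{\rho^{2-2r}\,d\rho}{(R+\rho)^{3+2a}}=c\,R^{-2r-2a}.
$$

The integral converges at $0$ because $r<\frac32$, and at infinity because $r+a>0$.

**The region $\rho\in[R/2,2R]$.** Here $|\eta|\le3R$ and $\langle\xi-\eta\rangle^{-2r}\lesssim R^{-2r}$. Use polar coordinates centred at $0$, with $k=|\eta|$ and $\xi\cdot\eta=Rky$, $\ y\in[-1,1]$. The measure becomes $2\pi k^2\,dk\,dy$, and
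$$\Omega=2Rk\,(y-y_0),$$
where $y_0$ does not depend on $y$. Since $\beta<1$, the integral $\int_{-1}^1|y-y_0|^{-\beta}dy$ is bounded uniformly in $y_0\in\mathbb R$. The contribution to (7) is thus at most a constant times

$$
R^{-2r-\beta}\int_0^{3R}k^{2-2m-\beta}\,dk=c'R^{3-2r-2m-2\beta}=c'R^{-2r-2a}.
$$

This integral converges because $2m+\beta<3$. ∎

## 4. Proof of the Theorem

As $b\downarrow\frac12$, the number $a=m+\frac12-2b$ increases to $m-\frac12$. So for all $b>\frac12$ close enough to $\frac12$ we have

$$
a>0,\qquad s-a<\tfrac32,\qquad\text{and, if } s+m>\tfrac32,\quad 1-a\le s.
$$

Fix such a $b$. Then $b<\frac34$ and $a<\frac12$. The data belong to $\mathcal H$, so Proposition 2 provides a solution $(\psi,\phi)\in S([0,T])$.

**Step 1: regularity of $\phi$.** Let $\phi_\pm=\phi\pm i\langle D\rangle^{-1}\phi_t$, so that

$$
\phi=\tfrac12(\phi_++\phi_-),\qquad \phi_t=\tfrac1{2i}\langle D\rangle(\phi_+-\phi_-).\tag{8}
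$$

Then $\phi_\pm(0)\in H^m$, and

$$
\phi_\pm(t)=e^{\mp it\langle D\rangle}\phi_\pm(0)\pm i\int_0^te^{\mp i(t-t')\langle D\rangle}\langle D\rangle^{-1}|\psi(t')|^2\,dt'.
$$

By (5), $\langle D\rangle^{-1}|\psi|^2\in L^{4/3}([0,T];H^1)$. Extend it by zero. By (X3) and (X2), the integral term lies in $X_\pm^{1,b}[0,T]\subset C([0,T];H^1)$. Since $m\le1$, (X1) gives $\phi_\pm\in X_\pm^{m,b}[0,T]$. In view of (8), this proves the regularity of $(\phi,\phi_t)$ claimed in (i), (ii) and (iii).

**Step 2: regularity of $\psi$.** Write

$$
\psi=e^{it\Delta}\psi_0+w,\qquad w(t)=i\int_0^te^{i(t-t')\Delta}(\phi\psi)(t')\,dt'.
$$

The free term lies in $X^{s,b}[0,T]$ by (X1). By (5), (X3) and (X2), we have $w\in X^{0,b}[0,T]$, and so $\psi\in X^{0,b}[0,T]$. Applying Lemma 3 to extensions of $\phi_\pm$ and $\psi$, and then (X2), we get

$$
\psi\in X^{r,b}[0,T],\quad 0\le r<\tfrac32\quad\Longrightarrow\quad w\in X^{r+a,b}[0,T].\tag{9}
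$$

Let $r_j=\max(s-ja,0)$. For large $j$ we have $r_j=0$, so $\psi\in X^{r_j,b}[0,T]$. For $j\ge1$ we have $r_j<\frac32$ and $r_{j-1}\le\min(s,r_j+a)$. Hence, by (9), $\psi\in X^{r_j,b}[0,T]$ implies $\psi\in X^{r_{j-1},b}[0,T]$. After finitely many steps,
$$\psi\in X^{s,b}[0,T]\subset C([0,T];H^s).$$

If $s+m>\frac32$, apply (9) with $r=1-a\le s$. This gives $w\in X^{1,b}[0,T]\subset C([0,T];H^1)$ and completes (iii).

**Step 3: uniqueness.** By (X1), the class in (ii) is contained in the class in (i). Let $(\psi,\phi)$ be any solution in the class (i).

The Sobolev embedding $H^m\subset L^{6/(3-2m)}$ and Hölder's inequality give $\phi\psi\in L^\infty L^{p'}$ with $p=3/m\in[3,6)$. By (2), $\psi\in L^{8/3}L^4$. Since also $\psi\in L^\infty L^2$, we have $|\psi|^2\in L^{8/3}L^{4/3}$, and (3) gives $\phi\in L^4L^4$. Thus $(\psi,\phi)\in S([0,T])$, so it is the solution of Proposition 2. ∎

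**Remark.** Iterating (6) gives an exponential bound in time for $\|U[t]\|_{\mathcal H}$. The energy-based methods of [P1] and [Tz] also yield polynomial bounds, as noted in [CHT]. Those bounds are not part of Pecher's theorem and are not claimed here.
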